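\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\let\g=\mathfrak

\newcommand{\0}{{\boldsymbol{0}}}
\newcommand{\1}{{\boldsymbol{1}}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pfaff}{\operatorname{Pfaff}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\def\DC{{\mathcal D}}
\def\LC{{\mathcal L}}
\def\MC{{\mathcal M}}
\def\OC{{\mathcal O}}
\def\SC{{\mathcal S}}
\def\TC{{\mathcal T}}
\def\UC{{\mathcal U}}
\def\VC{{\mathcal V}}
\let\de=\partial

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\title{Harmonic square roots of the inverse Berezinian}
\author{Claude}
\date{Autonomous unpublished manuscript}

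\begin{document}

\begin{abstract}
Let $V$ be a real symplectic supervector space of dimension $(m,n)$, with $n$
even. Lavaud asked whether the four superPfaffians are the only harmonic
generalized functions on $\g{spo}(V)$ which are analytic square roots of the
inverse Berezinian wherever the latter is defined.

We prove that the answer is yes for all $m$ and $n$. Among the equations
expressing harmonicity, the Laplace equation alone is enough, and the square
root condition is needed on only two adjacent components of the domain of the
inverse Berezinian. No invariance, homogeneity or growth condition is assumed.

The main step is a unique continuation theorem: the Laplace equation on
$\g{sp}(m,\RR)$ has no non-zero solution supported in the hypersurface
$\det=0$, even when an arbitrary differential operator in auxiliary variables
is added to the Laplacian.
\end{abstract}

\maketitle

\section*{Introduction}

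Let $V=V_\0\oplus V_\1$ be a real supervector space of dimension $(m,n)$ with
an even symplectic form $B$. Assume that $n$ is even, and fix an orientation of
$V_\1$ and a square root $\ii$ of $-1$. In \cite{Lav04a}, Lavaud defines the
\emph{superPfaffian} as the oscillatory Berezin integral
\begin{equation}\label{eq:def}
\Spf_\ii(X)=\ii^{(m-n)/2}\int_Vd_V(v)\exp\big(-\tfrac\ii2B(v,Xv)\big),
\end{equation}
which is a generalized function on the supermanifold $\g{spo}(V)$. Varying the
two choices gives the four superPfaffians $\pm\Spf_\ii$ and $\pm\Spf_{-\ii}$.
They are exchanged by change of sign and complex conjugation.

\medskip

Let $\VC$ be the open set on which the inverse Berezinian $\Ber^-$ is defined.
Three of the properties established in \cite{Lav04a} concern us. We keep the
letters used there.

a) On $\VC$, the superPfaffian is analytic and its square is $\Ber^-$.

c) It is the boundary value of a function holomorphic in a certain tube.

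d) It is killed by the $SpO(V)$-invariant differential operators with constant
coefficients and without constant term.

\medskip

Lavaud shows that a) and c) characterize the superPfaffian up to sign. In the
introduction of \cite{Lav04a} he reports that a) and d) characterize the four
superPfaffians for some values of $(m,n)$, and he leaves the general case open.
In this article we settle the general case, in a stronger form. Let $\square_K$
be the Laplacian of the form $K(X,Y)=\str(XY)$. It is one of the operators
in d).

\medskip

\emph{For all even $m$ and $n$, a generalized function $\phi$ on $\g{spo}(V)$
which satisfies} a) \emph{and $\square_K\phi=0$ is one of the superPfaffians.}

\medskip

More is proved in Theorem \ref{th:main}. It is enough that $\phi$ be killed by
some non-zero polynomial in $\square_K$. The equality $\phi^2=\Ber^-$ is
required on only two adjacent components of $\VC$, out of $m+1$, and one
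component would not suffice.

\bigskip

Property a) says nothing about terms supported in the complement of $\VC$,
which is the hypersurface $\det(X|_{V_\0})=0$. This hypersurface is
characteristic, and locally it does carry solutions of the Laplace equation.
The heart of the matter is Theorem \ref{th:UC}, which says that it carries no
global solution.

For \emph{invariant} generalized functions, results of this kind go back to
Harish-Chandra \cite{HC64,HC65}: a scalar invariant eigendistribution on a
reductive Lie algebra is determined by its restriction to the regular
semisimple elements. The closest earlier work we know is \cite{Lav04b}, where
Lavaud treats the case of $\g{sl}(2,\RR)$, that is $m=2$, and gives an
application to the superPfaffian. He considers invariant generalized functions
with values in a finite dimensional module, killed by a non-zero polynomial in
the Casimir operator. He shows that on an invariant open set they are
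determined by their restriction to the complement of the nilpotent cone, and
that this fails locally. Theorem \ref{th:UC} holds in every rank and assumes no
invariance.

\medskip

The proof has three parts. In section \ref{sec:I} we study the characteristic
variety of the Laplace equation with support in a nilpotent orbit, and we show
that it lies in the conormal bundle of the orbit. Thus the solutions behave as
if they were equivariant. This is the main new point. Involutivity of
characteristic varieties was used by Aizenbud and Sayag \cite{AS08} to exclude
invariant distributions on non-distinguished orbits. Here the distinguished
orbits are the difficult ones, and the relation $[x,\xi]=0$, which invariance
would provide, has to be proved.

In section \ref{sec:II} we deduce that a real nilpotent orbit of
$\g{sp}(m,\RR)$ carries no global solution. We use the semisimplicity theorem
of Hotta and Kashiwara \cite{HK84}, and Harish-Chandra's argument with the
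$\g{sl}(2)$-triple formed by the Laplacian, the quadratic form and the Euler
field. In section \ref{sec:III} we reduce the hypersurface to a nilpotent orbit,
by a form of Harish-Chandra's descent which does not need invariance. Section
\ref{sec:uniq} contains the application to the superPfaffians.

\tableofcontents

\section{Prerequisites}

\subsection{Notations}
Functions and generalized functions are complex valued, unless another space of
values is specified. We follow \cite{Lav04a} for the conventions of
supergeometry. Thus $\g{spo}(V)_\0=\g{sp}(V_\0)\oplus\g{so}(V_\1)$, and a
generalized function on $\g{spo}(V)$ is a generalized function on
$\g{spo}(V)_\0$ with values in $\Lambda(\g{spo}(V)_\1^*)\otimes\CC$.

When $m=0$, an analytic square root of the determinant on $\g{so}(V_\1)$ is
$\pm\Pfaff$, and there is nothing more to prove. From now on $m\geqslant2$ and
$n$ is even.

For $A\in\g{sp}(V_\0)$, let $\beta_A$ be the symmetric bilinear form $B(u,Av)$
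on $V_\0$. For $0\leqslant q\leqslant m$, let $\UC(q)$ be the set of $A$ such
that $\beta_A$ has signature $(m-q,q)$. The $\UC(q)$ are the connected
components of the set $\UC$ of invertible elements of $\g{sp}(V_\0)$. We put
$\VC(q)=\UC(q)\times\g{so}(V_\1)$ and $\VC=\UC\times\g{so}(V_\1)$.

\subsection{The four superPfaffians}\label{sec:four}
Write $X=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in block
form. On $\VC$ we have $\Ber^-(X)=\det(A)^{-1}\det(D-CA^{-1}B)$. By
\cite[Proposition 3.1]{Lav04a}, on $\VC(q)$:
\begin{equation}\label{eq:values}
\Spf_{\pm\ii}(X)=(\pm\ii)^q\,\frac{\Pfaff(D-CA^{-1}B)}{\sqrt{|\det A|}}.
\end{equation}
By \cite[Corollary 2.1 and section 3.2]{Lav04a}, on all of $\g{spo}(V)$:
\begin{equation}\label{eq:harm}
\square_K\Spf_{\pm\ii}=0.
\end{equation}

The subspaces $\g{sp}(V_\0)$, $\g{so}(V_\1)$ and $\g{spo}(V)_\1$ are orthogonal
for $K$. Accordingly,
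\begin{equation}\label{eq:split}
\square_K=\square+\square_{\g{so}}+\square_{\mathrm{odd}}.
\end{equation}
Here $\square$ is the Laplacian of the form $\tr(xy)$ on $\g{sp}(V_\0)$, the
operator $\square_{\g{so}}$ is a Laplacian on $\g{so}(V_\1)$, and
$\square_{\mathrm{odd}}$ is a nilpotent endomorphism of
$\Lambda(\g{spo}(V)_\1^*)$. The three terms commute.

\subsection{Symplectic Lie algebras}\label{sec:sp}
Let $(W,B)$ be a non-zero real or complex symplectic vector space. We put
$\g s=\g{sp}(W)$, $G=Sp(W)$, $\langle x,y\rangle=\tr(xy)$ and
$Q(x)=\langle x,x\rangle$. The centralizers of $e\in\g s$ are denoted by
$\g s^e$ and $G^e$.

Let $(b_i)$ and $(b^i)$ be dual bases of $\g s$, and let
$\square=\sum\de_{b_i}\de_{b^i}$. Let $E$ be the Euler vector field and
$H=E+\frac12\dim\g s$. We have $[\square,Q]=4H$, $[H,Q]=2Q$ and
$[H,\square]=-2\square$. Hence, for $j\geqslant0$:
\begin{align}
[\square,Q^{j+1}]&=4(j+1)(H-j)Q^j,\label{eq:sl2a}\\
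[Q,\square^{j+1}]&=-4(j+1)\square^j(H-j).\label{eq:sl2b}
\end{align}

We identify $S^2(W)$ with $\g s$ by letting $uv$ act as
$w\mapsto B(u,w)v+B(v,w)u$. For $\gamma\in\g s$:
\begin{equation}\label{eq:S2}
[\gamma,uv]=(\gamma u)v+u(\gamma v),\qquad
\langle uv,\gamma\rangle=2B(u,\gamma v).
\end{equation}

We use the following standard facts on nilpotent orbits (cf. \cite{CM93}). They
are finite in number and locally closed, and the boundary of an orbit consists
of orbits of smaller dimension. When $W$ is complex, a nilpotent element $e$ is
called \emph{distinguished} if all elements of $\g s^e$ are nilpotent. This
holds if and only if the Jordan blocks of $e$ have distinct even sizes. In that
case, an $\g{sl}(2)$-triple $(e,h,f)$ splits $W$ as an orthogonal sum
$W_1\oplus\dots\oplus W_d$ of pairwise non-isomorphic simple modules. The group
$G^e$ is then generated by its identity component and by the elements acting
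as $\pm1$ on each $W_i$.

If $e$ is real and distinguished in the complexification, the triple and the
$W_i$ can be taken real. Therefore \emph{every component of the complex
centralizer of $e$ contains a real point.}

\subsection{Differential equations}\label{sec:cited}
We shall use four known results. Let $\DC$ be the algebra of differential
operators with polynomial coefficients on the complex Lie algebra $\g s$. For
$a\in\g s$, let $\tau(a)\in\DC$ be the vector field given by the adjoint action.

\medskip

(A) \emph{Involutivity} (Sato--Kawai--Kashiwara, Gabber;
cf. \cite[Theorem 2.3.1]{HTT08}). The characteristic variety $Z$ of a finitely
generated $\DC$-module is coisotropic. This means that its ideal is closed
under the Poisson bracket. Equivalently, $(T_zZ)^\perp\subset T_zZ$ at every
smooth point $z$.

\medskip

(B) \emph{Kashiwara's equivalence} (cf. \cite[sections 1.6, 2.2 and 2.3]{HTT08}).
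Let $(s,t)$ be local holomorphic coordinates, each of $s$ and $t$ being a group
of variables. Consider a coherent module over the sheaf of holomorphic
differential operators, whose characteristic variety lies in the conormal
bundle of $\{t=0\}$. It is the direct image of a flat vector bundle on
$\{t=0\}$. Hence it is locally a finite direct sum of copies of the system
$\de_su=0$, $tu=0$.

\medskip

(C) \emph{Semisimplicity} (\cite{HK84}; cf. also \cite{LS97}, with
$\lambda=0$). The quotient of $\DC$ by the left ideal generated by $\tau(\g s)$
and by the invariant constant coefficient operators without constant term is a
semisimple $\DC$-module. The Fourier automorphism of $\DC$ fixes each
$\tau(a)$. So the module
\begin{equation}\label{eq:HK}
\DC\big/\big(\DC\tau(\g s)+\DC\,\CC[\g s]^G_+\big)
\end{equation}
is semisimple as well, where $\CC[\g s]^G_+$ is the space of invariant
polynomials vanishing at $0$.

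\medskip

(D) \emph{Holmgren's theorem} (\cite[Theorem 8.6.5]{Hor83}). Let $u$ be a
generalized function which solves a homogeneous scalar linear equation with
analytic coefficients. If, near a point $x_0$, it vanishes on one side of a
smooth hypersurface which is non-characteristic at $x_0$, then it vanishes near
$x_0$.

\section{Unique continuation I: coisotropic varieties}\label{sec:I}

In this section $W$ is complex. We identify $T^*\g s$ with $\g s\times\g s$,
with the symplectic form $\langle x,\xi'\rangle-\langle x',\xi\rangle$. The
conormal bundle of an orbit $\OC$ is the set of $(x,\xi)$ with $x\in\OC$ and
$[x,\xi]=0$.

\begin{theo}\label{th:coiso}
Let $\OC$ be a nilpotent orbit in $\g s$. Let
$Z\subset\overline\OC\times\{Q=0\}$ be a closed coisotropic subvariety of
$T^*\g s$, stable under $G$ and under scalar multiplication in the second
factor. If $(e,\xi)\in Z$ and $e\in\OC$, then $e$ is distinguished and
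$[e,\xi]=0$.
\end{theo}

The proof occupies the rest of the section. We fix $e\in\OC$ such that the fiber
$Z_e=\{\xi\,/\,(e,\xi)\in Z\}$ is not empty, and we put
\[
Y=[e,Z_e],\qquad \g h=\{a\in\g s\,/\,\langle a,Y\rangle=0\}.
\]
The goal is to show that $Y=\{0\}$.

\subsection{The fiber of $Z$}

\begin{lemme}\label{lem:fiber}
\begin{enumerate}
\item We have $Z_e+\g s^e=Z_e$, and all elements of $Z_e$ are nilpotent. In
particular $e$ is distinguished.
\item The set $Y$ is a closed $G^e$-stable cone contained in $(\ad e)^2\g s$,
and $Z_e=\{\xi\,/\,[e,\xi]\in Y\}$.
\item For $a\in\g h$, the set $Y$ is stable under $\exp(\ad a)$. Moreover
$\g h$ is a subalgebra, and it contains $\ker(\ad e)^2$.
\end{enumerate}
\end{lemme}

\begin{proof}
Since $Z$ is coisotropic, it is stable under the Hamiltonian flow of every
polynomial vanishing on it. A polynomial $F(x)$ vanishing on $\overline\OC$
gives the flow $(x,\xi)\mapsto(x,\xi+t\nabla F(x))$. The vectors $\nabla F(e)$
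fill $[\g s,e]^\perp=\g s^e$, so $Z_e+\g s^e=Z_e$.

The polynomial $Q(\xi)$ gives the flow $(x,\xi)\mapsto(x+t\xi,\xi)$. Hence, for
$\xi\in Z_e$, the line $e+\CC\xi$ lies in $\overline\OC$. It follows that $\xi$
is nilpotent, and that $\xi\in T_e\OC=[e,\g s]$. Finally $0\in Z_e$, so
$\g s^e\subset Z_e$. This proves (1) and (2).

For (3), let $a\in\g h$, let $c$ be a smooth point of $Y$, and write
$c=[e,\xi]$. The part of $Z$ above $\OC$ is open in $Z$, and it is the
homogeneous bundle with fiber $Z_e\simeq Y\times\g s^e$. So $(e,\xi)$ is a
smooth point of $Z$. The tangent space there is spanned by the vectors
$([b,e],[b,\xi])$ with $b\in\g s$, and by the vectors $(0,\eta)$ with
$[e,\eta]\in T_cY$.

For $b\in\g s^e$, the vector $[b,c]$ lies in the span of $Y$. Thus
$\langle b,[a,c]\rangle=-\langle a,[b,c]\rangle=0$. Hence there is $\zeta$ such
that $[e,\zeta]=[a,c]$. We put
\[
\theta=([a,e],[a,\xi]-\zeta).
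\]
The symplectic product of $([b,e],[b,\xi])$ with $\theta$ is
\[
\big\langle b,\,[[a,e],\xi]+[e,[a,\xi]]-[e,\zeta]\big\rangle=0.
\]
The product of $\theta$ with a tangent vector $(0,\eta)$ is
$\langle a,[e,\eta]\rangle=0$. Since $Z$ is coisotropic, $\theta$ is tangent to
$Z$. Then $(0,\zeta)$ is tangent to $Z$ too, that is, $[a,c]\in T_cY$.

So the linear vector field $\ad a$ is tangent to $Y$ at all its smooth points,
and its flow preserves $Y$. It therefore preserves $\g h$, which is thus a
subalgebra. The last assertion follows from (2).
\end{proof}

\subsection{Weights}
We choose a triple $(e,h,f)$ and write $W=\bigoplus W_i$ as in section
\ref{sec:sp}. Let $e_i,h_i\in\g{sp}(W_i)$ be the components of $e$ and $h$. We
put $\dim W_i=2P_i+1$, so that $P_i\in\mathbb Z+\frac12$. We choose a basis
$w_{i,p}$ of $W_i$, indexed by the $p\in\mathbb Z+\frac12$ with
$|p|\leqslant P_i$, such that $hw_{i,p}=2p\,w_{i,p}$. Then
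$B(w_{i,p},w_{i',p'})\neq0$ exactly when $i=i'$ and $p+p'=0$.

For $j\in\mathbb Z$, let $\g s_j$ be the span of the monomials
$w_{i,p}w_{i',p'}$ with $p+p'=j$. This is a grading of $\g s$ in which $e$ has
degree $1$, and $\g s_j\perp\g s_{j'}$ unless $j+j'=0$. We put
$\g d=\bigoplus\g{sp}(W_i)$ and $\g d_j=\g d\cap\g s_j$. Then $\g d_0$ is the
diagonal Cartan subalgebra of $\g d$, and $\g d_1=[e,\g d_0]$ is spanned by the
simple root vectors of $\g d$.

\begin{lemme}\label{lem:test}
We have $Y\cap\g d_1=\{0\}$. Moreover, let $c\in Y$ and $\gamma\in\g h$ be such
that $[\gamma,c]\in\g d_1$ and $[\gamma,[\gamma,c]]=0$. Then $[\gamma,c]=0$.
\end{lemme}

\begin{proof}
An element of $Y\cap\g d_1$ is of the form $[e,\xi]$ with $\xi\in\g d_0$. By
Lemma \ref{lem:fiber}, $\xi$ belongs to $Z_e$ and is nilpotent. Since it is
diagonal, it is $0$.

In the second assertion, $c+t[\gamma,c]=\exp(t\ad\gamma)c$ belongs to $Y$ for
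all $t$. Since $Y$ is a closed cone, $[\gamma,c]\in Y$.
\end{proof}

\subsection{Proof of theorem \ref{th:coiso}}
Assume that $Y\neq\{0\}$. Let $1-j$ be the lowest degree in which some element
of $Y$ has a non-zero component. Then
\begin{equation}\label{eq:gauge}
\g s_{j'}\subset\g h\qquad\text{for all }j'\geqslant j.
\end{equation}
If $j<0$, the subalgebra $\g h$ contains $f$ and all $\g s_{j'}$ with
$j'\geqslant0$. Then $\g h=\g s$, which is absurd. So $j\geqslant0$.

Each $h_i$ belongs to $\ker(\ad e)^2\subset\g h$. So the closed cone $Y$ is
stable under the one-parameter groups generated by $h_1,\dots,h_d$ and $h$. If a
vector is in $Y$, its component of lowest weight for one of these groups is
therefore in $Y$. Applying this to $h$ and then to $h_1,\dots,h_d$, we obtain a
non-zero element $c\in Y\cap\g s_{1-j}$ which is an eigenvector of all the
$\ad h_i$.

The indices $p$ are non-zero. Hence the joint weight of a monomial
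$w_{i,p}w_{i',p'}$ with $i\neq i'$ has multiplicity one in $\g s$. So either $c$
is a multiple of such a monomial, or $c\in\g d$. In the second case, if
$j\neq1$, then $c$ lies in a single $\g{sp}(W_i)$. We derive a contradiction in
every case.

\subsubsection{Case $c=w_{i,p}w_{i',p'}$ with $i\neq i'$}
Since $c\in[e,\g s]$, we have $[f,c]\neq0$. So the two factors are not both
lowest weight vectors. Say $p>-P_i$. Then $w_{i,1-p}$ exists, and we put
\[
\gamma=w_{i,1-p}\,w_{i',-p'}\in\g s_j\subset\g h.
\]
This element kills $w_{i,p}$ and $w_{i,1-p}$, and it sends $w_{i',p'}$ to a
non-zero multiple of $w_{i,1-p}$. Thus $[\gamma,c]$ is a non-zero multiple of
$w_{i,p}w_{i,1-p}\in\g d_1$, and $[\gamma,[\gamma,c]]=0$. This contradicts Lemma
\ref{lem:test}.

\subsubsection{Case $c\in\g d$ and $j\leqslant1$}
If $j=0$, then $c\in Y\cap\g d_1=\{0\}$. If $j=1$, then $c\in\g d_0$. We apply
Lemma \ref{lem:test} to each simple root vector $\gamma\in\g d_1\subset\g h$.
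It shows that all simple roots vanish on $c$, so again $c=0$.

\subsubsection{Case $c\in\g{sp}(W_i)$ and $j\geqslant2$}
We write $w_p$ and $P$ for $w_{i,p}$ and $P_i$, and we put $s=(j-1)/2>0$. The
symmetric expression $\beta(p,p')=B(w_p,cw_{p'})$ determines $c$, and it
vanishes unless $p+p'=2s$. We claim:
\begin{equation}\label{eq:claim}
cw_p=cw_{p'}=0\quad\text{if $p,p'$ are indices with $p+p'=j$, both different
from $s$.}
\end{equation}
Indeed, take $\gamma=w_pw_{p'}\in\g s_j\subset\g h$. By (\ref{eq:S2}),
\begin{equation}\label{eq:bracket}
[\gamma,c]=-(cw_p)\,w_{p'}-w_p\,(cw_{p'})\in\g d_1.
\end{equation}
The element $\gamma$ kills $w_p$ and $w_{p'}$, because $j\neq0$. It kills $cw_p$
and $cw_{p'}$, because $\beta(p,p)=\beta(p,p')=\beta(p',p')=0$. Hence
$[\gamma,[\gamma,c]]=0$, and Lemma \ref{lem:test} gives $[\gamma,c]=0$. If $p=p'$,
the two terms of (\ref{eq:bracket}) are equal. Otherwise they are multiples of
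the monomials $w_{1-p'}w_{p'}$ and $w_pw_{1-p}$, which are distinct since
$j\neq1$. In both cases (\ref{eq:claim}) follows.

\medskip

Suppose that $\beta(p,p')\neq0$ with $p>p'$. Then $p>s$, and $j-p=p'+1$ is an
index. By (\ref{eq:claim}) we must have $p'+1=s$, that is, $(p,p')=(s+1,s-1)$.
If $s+2$ were an index, (\ref{eq:claim}) applied to $(s+2,s-1)$ would give
$cw_{s-1}=0$. Hence $s+1=P$. Two possibilities remain.

\medskip

\emph{First possibility: $s+1\neq P$.} Then only $\beta(s,s)$ can be non-zero.
So $2s$ is odd and $c$ is a non-zero multiple of $w_{-s}^2$. The odd power
$e_i^{2s}$ belongs to $\g s^e$, and
\[
\langle w_{-s}^2,e_i^{2s}\rangle=2B(w_{-s},e_i^{2s}w_{-s})\neq0.
\]
This contradicts $c\in[e,\g s]$.

\medskip

\emph{Second possibility: $s+1=P$.} Then $P\geqslant\frac32$ and $c$ has degree
$2-2P$. The operator $\ad e$ respects the decomposition of $\g s$ into blocks.
Since $c\in(\ad e)^2\g s$, we get $c=(\ad e)^2a$, where $a\in\g{sp}(W_i)$ has
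degree $-2P$. So $a$ is a non-zero multiple of $w_{-P}^2$, and $\xi=[e,a]$ is a
non-zero multiple of $w_{-P}w_{1-P}$. By Lemma \ref{lem:fiber}, $\xi\in Z_e$.

The odd powers $\eta=e_i^{2P-2}$ and $\eta'=e_i^{2P}$ belong to $\g s^e$. Hence
$\xi+t\eta+t'\eta'$ is nilpotent for all $t,t'$. Since $\xi^2=0$, the
coefficient of $tt'$ in $\tr(\xi+t\eta+t'\eta')^4$ is $4\tr(\eta'\xi\eta\xi)$.
But $\eta'$ has rank one, and up to non-zero factors
\[
w_P\overset{\xi}{\longmapsto}w_{1-P}\overset{\eta}{\longmapsto}w_{P-1}
\overset{\xi}{\longmapsto}w_{-P}\overset{\eta'}{\longmapsto}w_P.
\]
So this trace is not zero. This last contradiction proves the theorem.\qed

\section{Unique continuation II: nilpotent orbits}\label{sec:II}

From now on $W$ is real, and a subscript $\CC$ denotes complexification.

\begin{theo}\label{th:orbit}
Let $\OC$ be a nilpotent $G$-orbit in $\g s$, and let $e\in\OC$. There is a
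relatively compact open neighborhood $\OC_1$ of $e$ in $\OC$ with the following
property. Let $\Omega_1\subset\g s$ be an open set in which
$\OC_1=\Omega_1\cap\OC$ is closed. Let $u$ be a generalized function of finite
order on $\Omega_1$, supported in $\OC_1$, such that $\square u=0$. Then $u=0$.
\end{theo}

The neighborhood $\OC_1$ cannot always be taken small, as the simplest example
shows.

\subsection{Example: symplectic $2$-dimensional vector spaces}\label{sec:ex}
In suitable cylindrical coordinates $(t,r,\vartheta)$ on $\g{sl}(2,\RR)$, the
operator $\square$ is a multiple of
$\de_t^2-\de_r^2-r^{-1}\de_r-r^{-2}\de_\vartheta^2$, and $\{t=r>0\}$ is a
nilpotent orbit. The generalized function
\[
r^{-1/2}\exp(\ii\vartheta/2)\,\delta(t-r)
\]
is killed by $\square$ wherever $\vartheta$ has a continuous determination. It
changes sign after one turn around the cone. Solutions of this kind, and the
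obstruction to their global existence, are studied in \cite{Lav04b}.

\subsection{The sheaf of solutions}
Let $\OC_\CC$ be the complex orbit of $e$, and let $I\subset\CC[\g s_\CC]$ be the
ideal of its closure. The orbit $\OC$ is connected. It is open in the set of
real points of $\OC_\CC$, and it is Zariski dense in $\OC_\CC$. For
$N\geqslant1$, let $\LC_N$ be the sheaf on $\OC$ of germs of generalized
functions $u$ on $\g s$, supported in $\OC$, such that
\begin{equation}\label{eq:system}
\square u=0,\qquad I^Nu=0.
\end{equation}

\begin{lemme}\label{lem:local}
The sheaf $\LC_N$ is locally constant of finite rank. It is zero unless $e$ is
distinguished in $\g s_\CC$.
\end{lemme}

\begin{proof}
The system (\ref{eq:system}) corresponds to the module
$\MC=\DC/(\DC\square+\DC I^N)$. The left ideal which defines $\MC$ is stable
under $G_\CC$. Hence, by (A), the characteristic variety of $\MC$ satisfies the
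hypotheses of Theorem \ref{th:coiso}. Near a point of $\OC_\CC$, this variety is
therefore contained in the conormal bundle of $\OC_\CC$, and it is empty if $e$
is not distinguished.

Near a point of $\OC$, choose real analytic coordinates $(s,t)$ such that
$\OC=\{t=0\}$, and extend them holomorphically. By (B), the analytic module
associated with $\MC$ is locally a finite direct sum of copies of the system
$\de_su=0$, $tu=0$. The generalized solutions of this system form the constant
sheaf $\CC\,\delta(t)$ on $\OC$.
\end{proof}

\subsection{Global solutions}

\begin{lemme}\label{lem:global}
The sheaf $\LC_N$ has no non-zero global section.
\end{lemme}

\begin{proof}
We can assume that $e$ is distinguished. We work with generalized functions on
the invariant open set $\g s\setminus(\overline\OC\setminus\OC)$, in which $\OC$
is closed. They form a $\DC$-module. We call an element
\emph{$\square$-nilpotent} if it is killed by a power of $\square$. Since
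$\ad\square$ is locally nilpotent on $\DC$, the $\square$-nilpotent elements form
a submodule.

Let $\delta_\OC$ be the Liouville measure of $\OC$, regarded as a generalized
function. The generalized functions supported in $\OC$ and killed by $I$ are the
$\psi\delta_\OC$, where $\psi$ is a generalized function on $\OC$.

Assume that $\SC=\LC_N(\OC)$ is not zero. By Lemma \ref{lem:local}, it is a
finite dimensional representation of $G$. We proceed in three steps.

\medskip

\emph{Step 1. There is a polynomial $F$ such that $F\delta_\OC$ is non-zero and
$\square$-nilpotent.} Let $I_0$ be a finite dimensional $G$-stable subspace which
generates $I$. Let $l\geqslant0$ be the largest integer such that
$\SC'=I_0^l\SC$ is not zero. Then $\SC'$ is a finite dimensional representation of
$G$. Its elements are $\square$-nilpotent and killed by $I$.

Thus $\SC'$ is identified with a finite dimensional $G$-stable space of
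generalized functions $\psi$ on $\OC$. These functions are smooth, since $\OC$ is
homogeneous. Evaluation at $e$ is a $G^e$-invariant linear form $\lambda$ on
$\SC'$, and $\psi(\Ad(g)e)=\lambda(g^{-1}\psi)$.

Like every continuous finite dimensional representation of $G$, the
representation $\SC'$ extends to a rational representation of $G_\CC$. The form
$\lambda$ is killed by $\g s_\CC^e$. By the last assertion of section
\ref{sec:sp}, it is therefore invariant under the whole group $G_\CC^e$. Hence
each $\psi$ extends to a regular function on $\OC_\CC$.

Take $\psi\neq0$, and write $\psi=F/F'$ with polynomials $F,F'\notin I$. Then
$F\delta_\OC=F'\psi\delta_\OC$ has the required properties.

\medskip

\emph{Step 2. The element $\delta_\OC$ is $\square$-nilpotent.} The module
$\DC\delta_\OC$ is a quotient of (\ref{eq:HK}), so it is semisimple. Write
$\DC\delta_\OC=\TC\oplus\TC'$, where $\TC$ is the submodule of $\square$-nilpotent
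elements. The component of $\delta_\OC$ in $\TC'$ is killed by $I$ and by
$\tau(\g s)$. Since $\OC$ is connected, it is a multiple $\kappa\delta_\OC$. If
$\kappa\neq0$, then $\delta_\OC\in\TC'$ and so $\TC=0$, which contradicts step 1.
Hence $\delta_\OC\in\TC$.

\medskip

\emph{Step 3. Contradiction.} We have $Q\delta_\OC=0$. The Liouville measure is
homogeneous of degree $\frac12\dim\OC$. So $\delta_\OC$ is homogeneous of degree
$\frac12\dim\OC-\dim\g s$ as a generalized function, and
\[
H\delta_\OC=\rho\,\delta_\OC,\qquad \rho=\tfrac12(\dim\OC-\dim\g s)<0.
\]
Formula (\ref{eq:sl2b}) gives
\[
Q\,\square^{j+1}\delta_\OC=4(j+1)(j-\rho)\,\square^j\delta_\OC.
\]
By induction, $\square^j\delta_\OC\neq0$ for all $j$. This contradicts step 2.
\end{proof}

\subsection{Proof of theorem \ref{th:orbit}}
The group $\pi_1(\OC,e)$ is finitely generated, since $\OC=G/G^e$ and $G^e$ has
finitely many components. Let $\OC_1$ be a connected relatively compact open
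subset of $\OC$ which contains $e$ and loops generating this group. Every
section over $\OC_1$ of a locally constant sheaf on $\OC$ then extends to $\OC$.

If $u$ is as in the theorem, then $I^Nu=0$ as soon as $N$ exceeds the order of
$u$. So $u\in\LC_N(\OC_1)$. By Lemmas \ref{lem:local} and \ref{lem:global},
$u=0$.\qed

\section{Unique continuation III: the singular hypersurface}\label{sec:III}

In this section we prove the following result.

\begin{theo}\label{th:UC}
Let $\Omega\subset\g s=\g{sp}(W)$ be a $G$-invariant open set. Let $M$ be a
manifold, and let $L$ be a linear differential operator on $M$, with smooth
coefficients, acting on functions with values in a finite dimensional complex
vector space. Let $u$ be a generalized function on $\Omega\times M$, with values
in this space, such that:
\begin{enumerate}
\item $(\square+L)u=0$;
\item $u$ is supported in $\{x\in\Omega\,/\,\det x=0\}\times M$.
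\end{enumerate}
Then $u=0$.
\end{theo}

We assume that $u\neq0$, and we construct a solution which contradicts Theorem
\ref{th:orbit}.

\subsection{Choice of a point of the support}\label{sec:point}
Let $(x,y)$ be a point of the support of $u$. The generalized kernel $W(x)$ of
$x$ is a non-zero symplectic subspace of $W$. Among the points of the support
for which $\dim W(x)$ is minimal, we choose a point $(x_0,y_0)$ for which the
orbit of $x|_{W(x)}$ under $Sp(W(x))$ has maximal dimension.

We put $W'=W(x_0)$ and $W''=(W')^\perp$, and we write $\g s'$ and $\g s''$ for the
corresponding symplectic Lie algebras. Then $x_0=e+w_0$, where $e\in\g s'$ is
nilpotent and $w_0\in\g s''$ is invertible. Let $\OC$ be the $Sp(W')$-orbit of
$e$.

Let $\epsilon>0$ be smaller than the moduli of the eigenvalues of $w_0$. We
choose an $Sp(W')$-invariant open neighborhood $\Omega'$ of $e$ in $\g s'$, and an
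open neighborhood $\Omega''$ of $w_0$ in $\g s''$, such that:
\begin{enumerate}
\item[(i)] $\Omega'+\Omega''\subset\Omega$;
\item[(ii)] the eigenvalues of the elements of $\Omega'$ have modulus
$<\epsilon$, and those of the elements of $\Omega''$ have modulus $>\epsilon$;
\item[(iii)] every nilpotent orbit contained in $\Omega'$ has $\OC$ in its
closure.
\end{enumerate}
Condition (i) can be met because $\Omega$ is invariant. For (iii), we remove the
closures of the finitely many nilpotent orbits which do not have this property.
Then $\OC$ is closed in $\Omega'$, and the other nilpotent orbits in $\Omega'$
have larger dimension.

Let $\g l=\g s'\oplus\g s''$, and let $\g q\simeq W'\otimes W''$ be its
orthogonal in $\g s$. We have $[\g q,\g q]\subset\g l$. For $z\in\g s'$ and
$w\in\g s''$, we put
\[
J(z,w)=\det\big(\ad(z+w)|_{\g q}\big).
\]
The eigenvalues of $\ad(z+w)$ on $\g q$ are the sums of an eigenvalue of $z$ and
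an eigenvalue of $w$. Hence $J$ does not vanish on $\Omega'\times\Omega''$, and
$J(z,w)=J(0,w)\neq0$ when $z$ is nilpotent and $w\in\Omega''$. It follows that
\[
\pi:G\times\Omega'\times\Omega''\to\Omega,\qquad \pi(g,z,w)=\Ad(g)(z+w),
\]
is a submersion. We put $\widetilde M=G\times\Omega''\times M$ and
\[
v=|J|^{1/2}\,(\pi\times\mathrm{id}_M)^*u.
\]
This is a generalized function on $\Omega'\times\widetilde M$. Its support
contains the point $(e;1,w_0,y_0)$.

Let $(z;g,w,y)$ be any point of this support. Since $w$ is invertible, the
minimality of $\dim W'$ forces $z$ to be nilpotent. The maximality of $\dim\OC$
and condition (iii) then force $z\in\OC$. Hence \emph{$v$ is supported in
$\OC\times\widetilde M$.}

\subsection{The equation satisfied by $v$}
Let $\square'$ and $\square''$ be the Laplacians of $\g s'$ and $\g s''$.

\begin{lemme}\label{lem:radial}
We have $(\square'+P)v=0$, where $P$ is a differential operator which contains no
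derivative with respect to $z$, and the coefficients of $J^2P$ are polynomial in
$z$.
\end{lemme}

\begin{proof}
For $b\in\g s$, let $R_b$ be the corresponding left invariant vector field on
$G$. Let $F$ be a smooth function on $\Omega$, and let $x=z+w$. At the point
$(1,z,w)$:
\[
R_bR_c\,\pi^*F=F''(x)([b,x],[c,x])+F'(x)([b,[c,x]]).
\]
Let $(b_i)$ and $(b^i)$ be dual bases of $\g q$, and let $T=\ad x|_{\g q}$. We take
$b=T^{-1}b_i$ and $c=T^{-1}b^i$, and we sum over $i$. Using the invariance of
$\square$ to pass from $1$ to any $g\in G$, we obtain
\[
\pi^*(\square F)=\Big(\square'+\square''+\de_\nu
+\sum_iR_{T^{-1}b_i}R_{T^{-1}b^i}\Big)\pi^*F,
\]
where $\nu=\sum_i[T^{-1}b_i,b^i]\in\g l$. By continuity, this formula also holds
for generalized functions.

For $a\in\g l$ we have
$\langle\nu,a\rangle=\tr(\ad a\circ T^{-1})=\de_a\log|J|$. So $\nu$ is the
gradient of $\log|J|$. Conjugation by $|J|^{1/2}$ therefore removes the term
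$\de_\nu$, and the lemma holds with
\[
P=\square''-|J|^{-1/2}\big((\square'+\square'')|J|^{1/2}\big)
+\sum_iR_{T^{-1}b_i}R_{T^{-1}b^i}+L.\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{th:UC}}
Let $\OC_1$ be the neighborhood of $e$ given by Theorem \ref{th:orbit} for
$\g s'$. Choose an open set $\Omega_1$, relatively compact in $\Omega'$, such that
$\Omega_1\cap\OC=\OC_1$. Choose also a relatively compact open neighborhood $M_1$
of $(1,w_0,y_0)$ in $\widetilde M$. We restrict $v$ to $\Omega_1\times M_1$. There
it is non-zero and of finite order.

The function $J(z,w)-J(0,w)$ vanishes on the support of $v$. So one of its powers
kills $J^2Pv$. In the expression $Pv=J^{-2}(J^2Pv)$, we can thus replace $J^{-2}$
by a finite Taylor expansion in powers of $J(z,w)-J(0,w)$. This gives
\begin{equation}\label{eq:graded}
(\square'+P_0+\dots+P_k)v=0,
\end{equation}
where $P_l$ contains no derivative with respect to $z$, and its coefficients are
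homogeneous polynomials of degree $l$ in $z$.

\medskip

Now let $Q$, $E$ and $H$ be the operators of section \ref{sec:sp} for $\g s'$,
acting in the variable $z$. We have $[Q,P_l]=0$, $[E,P_l]=lP_l$ and
$[E,\square']=-2\square'$. We say that a generalized function is
\emph{$E$-finite} if it is killed by a non-zero polynomial in $E$. The $E$-finite
elements form a vector space which is stable under $\square'$ and the $P_l$.

We multiply (\ref{eq:graded}) by $Q^{j+1}$ and use (\ref{eq:sl2a}):
\[
4(j+1)(H-j)Q^jv=(\square'+P_0+\dots+P_k)Q^{j+1}v.
\]
So $Q^jv$ is $E$-finite whenever $Q^{j+1}v$ is. Since $Q$ vanishes on $\OC$, we
have $Q^jv=0$ for large $j$. By descending induction, $v$ is $E$-finite.

Hence $v$ is a finite sum of non-zero generalized eigenvectors $v_\lambda$ of $E$,
with distinct eigenvalues $\lambda$. Each $v_\lambda$ is obtained by applying a
polynomial in $E$ to $v$. So it has finite order and is supported in
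$\OC_1\times M_1$. Choose $\lambda$ with smallest real part. The component of
(\ref{eq:graded}) of generalized eigenvalue $\lambda-2$ reads
\[
\square'v_\lambda=0.
\]

Since $v_\lambda\neq0$, we can integrate one of its coordinates against a test
density on $M_1$ so as to get a non-zero generalized function on $\Omega_1$. This
function has finite order, is supported in $\OC_1$ and is killed by $\square'$.
This contradicts Theorem \ref{th:orbit}.\qed

\section{Uniqueness results}\label{sec:uniq}

We return to $\g{spo}(V)$. A generalized function is called
\emph{$\square_K$-finite} if it is killed by a non-zero polynomial in $\square_K$.
Property d) implies this condition.

\begin{theo}\label{th:main}
Let $V$ be a symplectic supervector space of dimension $(m,n)$, with
$m\geqslant2$ and $n$ even. Let $0\leqslant q\leqslant m-1$. Let $\phi$ be a
generalized function on $\g{spo}(V)$ such that:
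\begin{enumerate}
\item $\phi$ is analytic on $\VC$;
\item $\phi^2=\Ber^-$ on $\VC(q)\cup\VC(q+1)$;
\item $\phi$ is $\square_K$-finite.
\end{enumerate}
Then $\phi$ is one of $\Spf_\ii$, $-\Spf_\ii$, $\Spf_{-\ii}$, $-\Spf_{-\ii}$.

In particular, properties {\rm a)} and {\rm d)} determine the superPfaffian up to
sign and complex conjugation.
\end{theo}

\subsection{Passing from one signature to the next}

\begin{prop}\label{prop:next}
Let $u$ be a $\square_K$-finite generalized function on $\g{spo}(V)$ which is
analytic on $\VC$. If $u$ vanishes on $\VC(q)\cup\VC(q+1)$ for some
$0\leqslant q\leqslant m-1$, then $u=0$.
\end{prop}

\begin{proof}
The hypotheses are preserved when we apply a polynomial in $\square_K$ to $u$. By
factoring the polynomial which kills $u$, we can therefore assume that
$(\square_K-\lambda)u=0$ for some $\lambda\in\CC$. By (\ref{eq:split}), Theorem
\ref{th:UC} applies to this equation, with $W=V_\0$, $M=\g{so}(V_\1)$ and
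$L=\square_{\g{so}}+\square_{\mathrm{odd}}-\lambda$.

Assume that $q\leqslant m-2$. We show that $u$ vanishes on $\VC(q+2)$. Let
$\Omega$ be the set of $A\in\g{sp}(V_\0)$ such that $\beta_A$ has at least $q$
negative squares and at least $m-q-1$ positive squares. It is an invariant open
set, and $\Omega\cap\UC=\UC(q)\cup\UC(q+1)$. By Theorem \ref{th:UC}, $u$ vanishes
on $\Omega\times\g{so}(V_\1)$.

Choose an orthogonal decomposition $V_\0=W'\oplus W''$, where $W'$ has a
symplectic basis $(\epsilon_1,\epsilon_2)$. Choose $A_0\in\g{sp}(W'')$ such that
$\beta_{A_0}$ has signature $(m-2-q,q)$ on $W''$, and extend it by $0$ on $W'$.
For $A$ near $A_0$, the form $\beta_A$ has this same signature on $W''$. Let $S_A$
be the Schur complement of this block. It is a symmetric form on $W'$ which
depends analytically on $A$, and
\[
S_A=\beta_A|_{W'}+O(\|A-A_0\|^2).
\]
The signature of $\beta_A$ is the sum of $(m-2-q,q)$ and of the signature of
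$S_A$. We put
\[
\ell(A)=S_A(\epsilon_1,\epsilon_1)+S_A(\epsilon_2,\epsilon_2).
\]
If $\ell(A)>0$, then $S_A$ has a positive square, so $A\in\Omega$. Thus, near the
point $(A_0,0)$ of $\g{spo}(V)_\0$, the function $u$ vanishes where $\ell>0$.

We have $\ell(A_0)=0$. By (\ref{eq:S2}), the gradient of $\ell$ at $A_0$ is
$\eta=\frac12(\epsilon_1^2+\epsilon_2^2)$, and $Q(\eta)=-2\neq0$. Since
$\square_{\mathrm{odd}}$ is nilpotent, each coordinate of $u$ is killed by a power
of the scalar operator $\square+\square_{\g{so}}-\lambda$. The hypersurface
$\ell=0$ is non-characteristic for this power at $(A_0,0)$. By (D), $u$ vanishes
near this point, which lies in the closure of $\VC(q+2)$. As $u$ is analytic on
the connected set $\VC(q+2)$, it vanishes on it.

The map $X\mapsto-X$ preserves $\square_K$ and exchanges $\VC(k)$ with $\VC(m-k)$.
So, in the same way, $u$ vanishes on $\VC(q-1)$ if $q\geqslant1$. By induction,
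$u$ vanishes on $\VC$. Theorem \ref{th:UC}, with $\Omega=\g{sp}(V_\0)$, now gives
$u=0$.
\end{proof}

\subsection{Proof of theorem \ref{th:main}}
Let $k$ be $q$ or $q+1$. The function $\Spf_\ii$ is even, so it commutes with
$\phi$. Hence, on $\VC(k)$,
\[
(\phi-\Spf_\ii)(\phi+\Spf_\ii)=0.
\]
Near a point $(A,D)$ of $\VC(k)$ with $D$ invertible, $\Spf_\ii$ is invertible by
(\ref{eq:values}). So one of the two factors is invertible near this point, and
the other one vanishes there. By analytic continuation,
$\phi=\sigma_k\Spf_\ii$ on $\VC(k)$, with $\sigma_k=\pm1$.

By (\ref{eq:values}), $\Spf_{-\ii}=(-1)^k\Spf_\ii$ on $\VC(k)$. So the four
superPfaffians realize the four possible pairs $(\sigma_q,\sigma_{q+1})$, and one
of them agrees with $\phi$ on $\VC(q)\cup\VC(q+1)$. Its difference with $\phi$ is
analytic on $\VC$, and it is $\square_K$-finite by (\ref{eq:harm}). By Proposition
\ref{prop:next}, this difference is zero.\qed

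\subsection{Remarks on the hypotheses}

\subsubsection{One component is not enough}
For every $t\in\CC$, the generalized function
$\Spf_\ii+t\big(\Spf_\ii-(-1)^q\Spf_{-\ii}\big)$ satisfies d), is analytic on
$\VC$, and has square $\Ber^-$ on $\VC(q)$. These functions are pairwise
distinct.

\subsubsection{Analyticity on $\VC$ cannot be omitted}
Let $\g p\subset\g{sp}(V_\0)$ be the stabilizer of a Lagrangian subspace, and let
$\delta_{\g p}$ be its Lebesgue measure. We regard it as a generalized function on
$\g{spo}(V)$ which depends only on $A$. The orthogonal of $\g p$ is isotropic for
$Q$, so $\square_K\delta_{\g p}=0$. For $A\in\g p$, the form $\beta_A$ vanishes on
the Lagrangian subspace, so $\delta_{\g p}$ is zero on $\VC(q)$ for all
$q\neq m/2$. Thus, for $m\geqslant4$, the function $\Spf_\ii+\delta_{\g p}$
satisfies conditions (2) and (3) of Theorem \ref{th:main} with $q=0$.

\subsubsection{The parity of $n$}
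If $n$ is odd, then $\Ber^-$ and the superPfaffian are zero. Every odd linear form
on $\g{spo}(V)$ is then an analytic square root of $\Ber^-$ killed by $\square_K$,
so uniqueness fails.

\subsubsection{Theorem \ref{th:UC} is not local}
By the example of section \ref{sec:ex}, the invariance of the open set $\Omega$
cannot be omitted from Theorem \ref{th:UC}.

\end{document}
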